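\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{frag}[Def]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Alt}{\operatorname{Alt}}
\setlist[enumerate]{label=(\roman*)}

\title[Symmetrizers at Nondegenerate Characteristics]{Hyperbolic Systems with Nondegenerate Characteristics: Symmetrizers without Analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
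We study first order hyperbolic systems whose multiple characteristics are nondegenerate. Such systems are known to be symmetrizable when the characteristics are at most double, by work of H\"ormander, and when the coefficients are real analytic, by work of Nishitani. We remove both restrictions. We prove that every such system with smooth coefficients, real or complex, has a smooth symmetrizer and is therefore strongly hyperbolic. We also settle the case of finite regularity: coefficients of class $C^{k,\alpha}$ give a symmetrizer of class $C^{k-1,\alpha}$, and this is optimal. It follows that the Cauchy problem is locally well posed in $L^2$ for coefficients of class $C^{1,1}$, whatever the multiplicities. We also obtain local existence for smooth quasilinear systems with nondegenerate characteristics.
\end{abstract}
\maketitle

\section{Introduction}
A first order system of partial differential equations
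\begin{equation}\label{eq:system}
 \partial_tu+\sum_{j=1}^nA_j(t,x)\,\partial_{x_j}u+B(t,x)u=f
\end{equation}
is called \emph{hyperbolic} if its symbol $A(t,x,\xi)=\sum_j\xi_jA_j(t,x)$ has only real eigenvalues. This condition alone does not make the Cauchy problem well posed. A basic problem is to find out which hyperbolic systems are \emph{strongly hyperbolic}, that is, well posed in $C^\infty$ for every lower order term $B$. The classical sufficient condition is the existence of a smooth \emph{symmetrizer}. This is a positive definite matrix $S(t,x,\xi)$ such that $SA$ is self-adjoint.

Symmetrizers are easy to construct when the eigenvalues are simple. For systems, however, multiple eigenvalues often cannot be avoided. John \cite{John} found a system all of whose hyperbolic neighbors have multiple characteristics. Lax \cite{Lax} showed that they occur in every real hyperbolic system in three space variables whose size is $2$ modulo $4$. It is therefore natural to study the least degenerate way in which $r$ eigenvalues can meet. Roughly speaking, a characteristic of multiplicity $r$ is \emph{nondegenerate} if the linearization of the symbol on the eigenspace fills out the self-adjoint $r\times r$ matrices, see Definition \ref{def:nondeg}. This is a condition on first derivatives at a single point, and no symmetry is assumed nearby.

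H\"ormander \cite{Hor} studied nondegenerate double characteristics. For these, smooth coefficients give a smooth symmetrizer, see also \cite{BN}. Nishitani \cite{Nis95} introduced nondegenerate characteristics of arbitrary multiplicity and proved that a symmetrizer exists if the coefficients are \emph{real analytic}. An account of the real and the complex case is given in \cite[Chapter 4]{Nis14}. His proof first constructs the symmetrizer as a formal power series. For smooth coefficients this leaves an error that vanishes to infinite order at one point, and the error has to be removed in a region where multiple eigenvalues of all lower multiplicities are present. For coefficients of finite regularity there is no power series to start with. To our knowledge it has remained open whether analyticity can be dropped, even for triple characteristics. The results of Nishitani and Vaillant \cite{NV01,NV06} do allow smooth coefficients. But they assume that the system is already symmetrizable at each frozen point, and that the matrices $A_j$ by themselves span a large space.

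In this article we show that analyticity can be dropped for every multiplicity, and we determine the regularity of the symmetrizer exactly. Two ideas are involved. The first is to solve the inhomogeneous equation $SA-A^*S=K$ for \emph{every} $K$ that vanishes on the eigenspaces of $A$. Unlike the existence of a symmetrizer, this statement lends itself to an induction on the multiplicity. The second is that the problem is invariant under dilations about the set of highest multiplicity. We can therefore apply the induction hypothesis uniformly at all scales and glue the solutions as in Whitney's extension theorem.

The article is organized as follows. Section \ref{sec:prelim} collects the basic notions. In Section \ref{sec:poly} we solve the equation above for polynomial data (Proposition \ref{prop:poly}). This is the algebraic step of the analytic theory, and we give a short proof of it using resolutions of determinantal ideals. Section \ref{sec:main} contains our main result, Theorem \ref{thm:main}: a hyperbolic matrix function of class $C^{k,\alpha}$ or $C^\infty$ with nondegenerate eigenvalues has a symmetrizer of class $C^{k-1,\alpha}$ or $C^\infty$, respectively. Example \ref{ex:sharp} shows that the loss of one derivative is unavoidable. In Section \ref{sec:cauchy} we deduce well-posedness for linear and quasilinear systems (Corollaries \ref{cor:linear} and \ref{cor:quasi}).

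\section{Preliminaries on Hyperbolic Matrices}\label{sec:prelim}
We work over $\K=\R$ or $\K=\C$. We write $H_r$ for the real vector space of self-adjoint $r\times r$ matrices over $\K$, and $H_r^0$ for the subspace of traceless ones. The norm of a matrix is given by $|Q|^2=\tr(Q^*Q)$. For a matrix $P$ and a self-adjoint matrix $S$ we put
\[
 \delta_PS=SP-P^*S .
\]
This matrix is skew-adjoint, and it is $\R$-linear in both $P$ and $S$.

\begin{Def}[Hyperbolicity and symmetrizers]
Let $P$ be a function on an open subset of $\R^d$ with values in the $m\times m$ matrices over $\K$. It is \emph{hyperbolic} if every $P(z)$ has only real eigenvalues. A \emph{symmetrizer} of $P$ is a function $S$ with positive definite values in $H_m$ such that $\delta_PS=0$.
\end{Def}

\begin{Def}[Nondegenerate eigenvalues]\label{def:nondeg}
Let $P$ be hyperbolic and of class $C^1$. Let $\lambda$ be a semisimple eigenvalue of $P(z_0)$ of multiplicity $r$, with eigenspace $E$ and spectral projection $\Pi$. We call $\lambda$ \emph{nondegenerate} if, in a suitable basis of $E$, the real span of the identity and the endomorphisms
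\[
 \Pi\,\frac{\partial P}{\partial z_i}(z_0)\Big|_E,\qquad i=1,\dots,d,
\]
is equal to $H_r$. We say that $P$ is \emph{nondegenerate at $z_0$} if all eigenvalues of $P(z_0)$ are semisimple and nondegenerate.
\end{Def}

\begin{rem}
Nishitani requires instead that this span has the same dimension as $H_r$ and consists of diagonalizable matrices. He proves that it is then similar to $H_r$, see \cite{Nis94} and \cite[Chapter 4]{Nis14}, so the two definitions agree. Simple eigenvalues are always nondegenerate.
\end{rem}

\begin{ex}\label{ex:taut}
The inclusion $\iota(X)=X$ of $H_r^0$ into the $r\times r$ matrices is hyperbolic and nondegenerate everywhere. At a point $X\neq0$ all multiplicities are less than~$r$.
\end{ex}

\begin{Def}[Isotropic functions]
Let $P$ be hyperbolic. A function $K$ with skew-adjoint values is \emph{$P$-isotropic} if $u^*K(z)v=0$ whenever $u$ and $v$ lie in the same eigenspace of $P(z)$.
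\end{Def}

Because the eigenvalues are real, every function of the form $\delta_PS$ is $P$-isotropic. For an invertible matrix function $\Gamma$, the substitution
\begin{equation}\label{eq:gauge}
 (P,S,K)\longmapsto(\Gamma^{-1}P\Gamma,\ \Gamma^*S\Gamma,\ \Gamma^*K\Gamma)
\end{equation}
preserves hyperbolicity, isotropy and the equation $\delta_PS=K$. So does adding a real scalar function to $P$.

\begin{lem}\label{lem:trace}
Let $X$ be self-adjoint and $\kappa$ skew-adjoint. If $X+\kappa$ has only real eigenvalues, then $\tr\kappa=0$ and $|\kappa|\le|X|$.
\end{lem}
\begin{proof}
The trace of $X+\kappa$ is real, and $0\le\operatorname{Re}\tr\big((X+\kappa)^2\big)=|X|^2-|\kappa|^2$.
\end{proof}

We will separate eigenvalues in the usual way. Let $Q_0=\diag(\lambda_1I,\dots,\lambda_\ell I)$ with distinct real $\lambda_i$. For $Q$ near $Q_0$ let $\Pi_i(Q)$ be the spectral projection for the eigenvalues near $\lambda_i$, and put $\Gamma(Q)=\sum_i\Pi_i(Q)\Pi_i(Q_0)$. Then $\Gamma$ is real analytic and
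\begin{equation}\label{eq:blocks}
 \Gamma(Q)^{-1}Q\,\Gamma(Q)=\diag\big(\beta_1(Q),\dots,\beta_\ell(Q)\big).
\end{equation}
If $Q$ is block diagonal, then $\Gamma(Q)=I$. The differential of $\beta_i$ at $Q_0$ sends a matrix to its $i$-th diagonal block, because commutators with $Q_0$ have zero diagonal blocks.

\subsection{H\"older spaces}
We write a real number $s>0$ as $s=k+\alpha$ with $k$ an integer and $0<\alpha\le1$, and we put $\Lambda^s=C^{k,\alpha}$. Thus $\Lambda^1$ consists of the Lipschitz functions, and $\Lambda^2=C^{1,1}$. We also put $\Lambda^\infty=C^\infty$ and $\infty-1=\infty$. A family is \emph{bounded in $\Lambda^\infty$} if its derivatives of each order are uniformly bounded. We need the following converse of Taylor's theorem.

\begin{lem}\label{lem:taylor}
Let $\Omega$ be bounded, open and convex, and let $0<\sigma<\infty$. Let $f$ be a function on $\Omega$ with $|f|\le C$. Assume that for each $z\in\Omega$ there is a polynomial $p_z$ of degree less than $\sigma$ with
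\[
 |f(w)-p_z(w)|\le C|w-z|^\sigma\qquad\text{for all }w\in\Omega .
\]
Then $f\in\Lambda^\sigma(\Omega)$, with a bound depending only on $C$, $\sigma$ and $\Omega$.
\end{lem}
\begin{proof}
For $z,w\in\Omega$, the set $\Omega$ contains a ball of radius comparable to $|w-z|$ within distance $|w-z|$ of $w$. On this ball $p_z-p_w=O(|w-z|^\sigma)$. As this is a polynomial of bounded degree, we get $\partial^\gamma(p_z-p_w)(w)=O(|w-z|^{\sigma-|\gamma|})$. The $p_z$ are also uniformly bounded on $\Omega$. These are the hypotheses of Whitney's extension theorem \cite[Chapter VI, \S2.3]{Stein}.
\end{proof}

\section{Polynomial Solutions}\label{sec:poly}
In this section $r\ge2$, and we study the equation $\delta_LS=K$ for linear maps $L$ near $\iota$. We need two classical results on submaximal minors. Let $T$ be the polynomial ring over $\C$ in the entries of a generic $r\times r$ matrix $Z$, symmetric or not. Write $\Alt(T)$ for the skew-symmetric and $\mathfrak{sl}(T)$ for the traceless $r\times r$ matrices over $T$.

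\begin{thm}\label{thm:res}
\leavevmode
\begin{enumerate}
\item \textup{(J\'ozefiak \cite{Joz})} Let $Z$ be generic symmetric, and let $J$ be the ideal of its $(r-1)$-minors. Then $J$ has codimension three, and $T/J$ has a free resolution of length three whose last map is $\Alt(T)\to\mathfrak{sl}(T)$, $F\mapsto FZ$.
\item \textup{(Gulliksen--Neg\aa rd \cite{GN}, see \cite[Section 2.D]{BV})} Let $Z$ be generic. Every matrix $K$ over $T$ with $\tr(\adj(Z)K)=0$ is of the form $C_1Z-ZC_2$ with matrices $C_1,C_2$ over $T$.
\end{enumerate}
\end{thm}

We call an eigenspace \emph{basic} if it has dimension two in the case $\K=\R$, and dimension one in the case $\K=\C$. The next statement is in substance due to Nishitani, see \cite{Nis95} and \cite[Chapter 4]{Nis14}. For $\K=\C$ it also follows from a theorem of Dixmier \cite{Dix}.

\begin{prop}\label{prop:poly}
Let $K$ be a homogeneous polynomial of degree $j\ge1$ on $H_r^0$ with skew-adjoint values. Assume that $u^*K(X)v=0$ whenever $u,v$ lie in a basic eigenspace of $X$. Then $K=\delta_\iota S$ for a homogeneous polynomial $S$ of degree $j-1$ with values in $H_r$.
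\end{prop}
\begin{proof}
We add a variable $\lambda$ and put $Z=\lambda I-X$. Let $T$ be the ring of complex polynomials in $\lambda$ and the real coordinates of $X$. Then $Z$ is a generic symmetric matrix if $\K=\R$, and a generic matrix if $\K=\C$. The involution $*$ is extended so that it fixes the variables. We claim that
\begin{equation}\label{eq:noether}
 K=CZ-ZC^*
\end{equation}
for a polynomial matrix $C$ with coefficients in $\K$.

\emph{Case 1: $\K=\C$.} Let $X$ have $r$ distinct eigenvalues. If $\lambda$ is one of them, with eigenvector $u$, then $\adj(Z)$ is a multiple of $uu^*$, and so $\tr(\adj(Z)K)=0$. This trace has degree at most $r-1$ in $\lambda$. Hence it vanishes identically. Theorem \ref{thm:res}(ii) gives $K=C_1Z-ZC_2$. Since $K=\frac12(K-K^*)$, we obtain \eqref{eq:noether} with $C=\frac12(C_1+C_2^*)$.

\emph{Case 2: $\K=\R$.} Let $N$ be the quotient of $\Alt(T)$ by the submodule of all $CZ-ZC^t$. Dualizing the resolution in Theorem \ref{thm:res}(i) with the trace pairing identifies $N$ with $\operatorname{Ext}^3_T(T/J,T)$. The lower Ext modules vanish since $J$ has codimension three. Thus $N$ has projective dimension at most three, and by the Auslander--Buchsbaum formula its associated primes have codimension at most three. On the other hand, $N$ is supported on the variety $\Sigma$ of symmetric matrices of corank at least two, which is irreducible of codimension three. So the ideal of $\Sigma$ is the only associated prime of $N$. It therefore suffices to show that the class of $K$ vanishes in the localization of $N$ at one point of $\Sigma$.

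We take a real point of corank two. Over its local ring there is an invertible matrix $G$ with real coefficients such that $G^tZG=\diag(Z_0,Z_1)$, where $Z_1$ is invertible and the Schur complement
\[
 Z_0=\begin{pmatrix}a&b\\b&c\end{pmatrix}
\]
has entries that are part of a system of local coordinates. In the new basis, the matrices $CZ-ZC^t$ include all skew-symmetric matrices with zero upper left block, because $Z_1$ is invertible. Letting $C$ vary in the upper left block, we see that they include all skew-symmetric matrices whose $(1,2)$ entry lies in the ideal $(a,b,c)$. Where $a=b=c=0$, the first two columns of $G$ span the kernel of $Z$. By assumption, the $(1,2)$ entry of $G^tKG$ thus vanishes at the nearby real points of this smooth variety. Hence it lies in $(a,b,c)$. So the class of $K$ is zero, and taking real parts gives \eqref{eq:noether}.

In both cases we now divide with remainder in $\lambda$ and write $C=ZF+C_0$, where $C_0$ does not involve $\lambda$. Then
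\[
 K=Z(F-F^*)Z+C_0Z-ZC_0^* .
\]
The left side does not involve $\lambda$. Comparing the highest powers of $\lambda$ gives first $F=F^*$ and then $C_0=C_0^*$. Hence $K=\delta_\iota(-C_0)$, and we take the homogeneous part of degree $j-1$.
\end{proof}

Isotropy does not obviously pass to limits, since a multiple eigenvalue could split. For basic eigenspaces hyperbolicity prevents this. This is the stability of nondegenerate double characteristics from \cite{Hor}.

\begin{lem}\label{lem:limit}
Let $P_\nu$ be continuous and hyperbolic on a ball around $0$ in $H_r^0$, and let $K_\nu$ be $P_\nu$-isotropic. Assume that $P_\nu\to\iota$ and $K_\nu\to K$ uniformly, where $K$ is a homogeneous polynomial of degree $j\ge1$. Then $K$ satisfies the assumption of Proposition \ref{prop:poly}.
\end{lem}
\begin{proof}
Let $E$ be a basic eigenspace of $X_0$. By homogeneity we may assume that $X_0$ lies inside the ball. We use \eqref{eq:blocks} for $Q_0=X_0$ in an orthonormal eigenbasis, and we write $\beta$ for the block belonging to $E$. It suffices to find points $X_\nu\to X_0$ at which $\beta(P_\nu(X_\nu))$ is scalar. Indeed, $\Gamma(P_\nu(X_\nu))E$ is then an eigenspace of $P_\nu(X_\nu)$, and these spaces converge to $E$.

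If $\K=\C$, we take $X_\nu=X_0$. If $\K=\R$, we regard $Y\in H_2^0$ as acting on $E$, and let $h_\nu(Y)\in H^0_2$ be the traceless symmetric part of $\beta(P_\nu(X_0+Y))$. Near $0$ the maps $h_\nu$ converge uniformly to the identity. By Brouwer's theorem they have zeros $Y_\nu\to0$ for large $\nu$. By Lemma \ref{lem:trace} the block is scalar at $X_\nu=X_0+Y_\nu$.
\end{proof}

\begin{lem}\label{lem:operator}
There is a neighborhood $\mathcal N$ of $\iota$, in the space of $\R$-linear maps from $H^0_r$ to the traceless matrices, with the following property. For each $j\ge1$ there is a linear operator $R_j(L)$, real analytic in $L\in\mathcal N$, that maps skew-adjoint homogeneous polynomials of degree $j$ to self-adjoint ones of degree $j-1$. It satisfies
\[
 \delta_L\big(R_j(L)K\big)=K
\]
whenever $(L,K)$ is the uniform limit near $0$ of pairs $(P_\nu,K_\nu)$, where $P_\nu$ is continuous and hyperbolic and $K_\nu$ is $P_\nu$-isotropic.
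\end{lem}
\begin{proof}
We first symmetrize $L$. Only scalars commute with all of $H^0_r$, so $\delta_\iota$ embeds $H_r^0$ into the space of linear functions with skew-adjoint values. Let $V$ be a complement of the image. For $L$ near $\iota$ there is a unique $S(L)\in I+H_r^0$ such that $v(L)=\delta_LS(L)$ lies in $V$. It is real analytic in $L$, and $S(\iota)=I$.

We claim that $v(L)=0$ for all hyperbolic $L$ near $\iota$. Otherwise there are hyperbolic $L_\nu\to\iota$ for which $v(L_\nu)/|v(L_\nu)|$ converges to a nonzero element of $V$. These quotients are $L_\nu$-isotropic. By Lemma \ref{lem:limit} and Proposition \ref{prop:poly} the limit lies in $\delta_\iota(H_r)=\delta_\iota(H_r^0)$, a contradiction.

Put $G=S(L)^{1/2}$, and let $\varphi(X)$ be the self-adjoint part of $GL(X)G^{-1}$. For $L$ near $\iota$ this is a linear automorphism of $H_r^0$. If $L$ is hyperbolic, then $GLG^{-1}=\varphi$. Choose a linear operator $R_j$ that is a right inverse of $\delta_\iota$ on its image in degree $j$, and define
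\[
 R_j(L)K=G\,\big((R_j\widetilde K)\circ\varphi\big)\,G,\qquad \widetilde K=G^{-1}(K\circ\varphi^{-1})\,G^{-1}.
\]
If $(L,K)$ is a limit as in the statement, then $L$ is hyperbolic. By \eqref{eq:gauge}, the pair $(\iota,\widetilde K)$ is a limit of the same kind. So $\widetilde K$ lies in the image of $\delta_\iota$ by Lemma \ref{lem:limit} and Proposition \ref{prop:poly}, and the claim follows.
\end{proof}

\section{Existence of Symmetrizers}\label{sec:main}
Throughout this section we fix $1<s\le\infty$. Our goal is the following theorem.

\begin{thm}\label{thm:main}
Let $P$ be a hyperbolic matrix function of class $\Lambda^s$ that is nondegenerate at $z_0$. Then $P$ has a symmetrizer of class $\Lambda^{s-1}$ near $z_0$.
\end{thm}

We will prove the next two propositions by a joint induction. Both are stated for bounded families, since the induction hypothesis will be applied at infinitely many scales at once. It is important that the numbers $\varepsilon$ and the domains do not depend on the family. Solutions $S$ are always understood to be self-adjoint.

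\begin{prop}\label{prop:division}
Let $P_0$ be a hyperbolic $C^1$ function on a ball $U$ around $z_0$ that is nondegenerate at $z_0$. There are $\varepsilon>0$ and a ball $U'$ around $z_0$ with the following property. Consider any family of pairs $(P,K)$, bounded in $\Lambda^s(U)$, such that $P$ is hyperbolic, $\|P-P_0\|_{C^1(U)}\le\varepsilon$ and $K$ is $P$-isotropic. Then the equations $\delta_PS=K$ have solutions on $U'$ that form a bounded family in $\Lambda^{s-1}(U')$.
\end{prop}

The second proposition treats a model case. For $\rho>0$ we put
\[
 \Omega_\rho=\{(X,y)\in H_r^0\times\R^q:\ |X|<\rho,\ |y|<\rho\}.
\]

\begin{prop}\label{prop:model}
For $r\ge1$ and $q\ge0$ there is $\varepsilon>0$ with the following property. Consider any family of pairs $(P,K)$, bounded in $\Lambda^s(\Omega_4)$, such that
\begin{enumerate}
\item $P(X,y)=X+\kappa(X,y)$ is hyperbolic, with $\kappa$ skew-adjoint and $|d\kappa|\le\varepsilon$,
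\item $K$ is $P$-isotropic.
\end{enumerate}
Then the equations $\delta_PS=K$ have solutions on $\Omega_1$ that form a bounded family in $\Lambda^{s-1}(\Omega_1)$. They can be chosen such that $S(0)=0$ whenever $dK(0)=0$.
\end{prop}

By a dilation, Proposition \ref{prop:model} then holds with the same $\varepsilon$ for $\Omega_{4\rho}$ and $\Omega_\rho$ in place of $\Omega_4$ and $\Omega_1$. By Lemma \ref{lem:trace}, its assumptions force $P(0,y)=0$. The whole space is an eigenspace at these points, and so
\begin{equation}\label{eq:axis}
 P(0,y)=0,\qquad K(0,y)=0 .
\end{equation}
In particular, Proposition \ref{prop:model} holds for $r=1$ with $S=0$.

\begin{lem}\label{lem:reduction}
If Proposition \ref{prop:model} holds for all sizes up to $r$, then Proposition \ref{prop:division} holds whenever the eigenvalues of $P_0(z_0)$ have multiplicity at most $r$.
\end{lem}
\begin{proof}
We choose bases of the eigenspaces of $Q_0=P_0(z_0)$ as in Definition \ref{def:nondeg}. After shrinking $U$ and $\varepsilon$, we apply \eqref{eq:gauge} with $\Gamma(P(z))$ from \eqref{eq:blocks}. This replaces $P$ by $\diag(B_1,\dots,B_\ell)$ with $B_i=\beta_i\circ P$, and the family stays bounded in $\Lambda^s$. The equation splits into the blocks
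\[
 S_{ij}B_j-B_i^*S_{ij}=K_{ij}.
\]
For $i\neq j$ the operator on the left is close to multiplication by $\lambda_j-\lambda_i$. So there is a unique solution, and it is bounded in $\Lambda^s$. Uniqueness gives $S_{ji}=S_{ij}^*$.

It remains to treat a diagonal block $B=B_i$, of size $r_i\le r$. The function $K_{ii}$ is $B$-isotropic. Since $\tr B$ is real, we may replace $B$ by its traceless part. Write this as $X(z)+\kappa(z)$ with $X$ self-adjoint and $\kappa$ skew-adjoint. For $P=P_0$ we have $X(z_0)=0$, and nondegeneracy says that $dX(z_0)$ maps onto $H^0_{r_i}$ and that $d\kappa(z_0)=0$. Choose an affine map $y(z)$ with $y(z_0)=0$ such that $\Phi=(X,y)$ has an invertible differential $D$ at $z_0$ for $P=P_0$.

Now let $P$ vary, keeping the same $y$. We first shrink $U$ and then $\varepsilon$. This makes $d\Phi-D$ and $d\kappa$ as small as we like on $U$, and it makes $\Phi(z_0)$ small compared to the radius of $U$. By the inverse function theorem $\Phi$ is injective on $U$, and there are $\rho>0$ and a ball $U'$ around $z_0$, both independent of $P$, with
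\[
 \Phi(U)\supseteq\Omega_{4\rho},\qquad\Phi(U')\subseteq\Omega_\rho .
\]
Since $s>1$, the inverses $\Phi^{-1}$ are bounded in $\Lambda^s(\Omega_{4\rho})$. The pairs $(B,K_{ii})\circ\Phi^{-1}$ thus satisfy the assumptions of Proposition \ref{prop:model} on $\Omega_{4\rho}$. Composing the solutions with $\Phi$ gives the blocks $S_{ii}$.
\end{proof}

For the other half of the induction we first solve the equation approximately along $X=0$.

\begin{lem}\label{lem:approx}
Let $r\ge2$ and let $\varepsilon$ be small. For a family as in Proposition \ref{prop:model} there are self-adjoint functions $T$ on $\Omega_4$, with $T(0)=0$ if $dK(0)=0$, such that the following holds uniformly in the family.
\begin{enumerate}
\item If $s=\infty$, then $T$ is bounded in $C^\infty$, and $K-\delta_PT$ vanishes to infinite order along $X=0$.
\item If $s<\infty$, then for $|a|\le1$ there are self-adjoint polynomials $T_a$ of degree less than $s-1$, with bounded coefficients, such that for $z\in\Omega_4$
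\begin{align}
 |T(z)-T_a(z)|&\le C|z-(0,a)|^{s-1},\label{eq:Ta}\\
 |(K-\delta_PT_a)(z)|&\le C|z-(0,a)|^{s}.\label{eq:Ka}
\end{align}
\end{enumerate}
\end{lem}
\begin{proof}
Write $s=k+\alpha$, or put $k=\infty$ if $s=\infty$. For integers $j\le k$ let $P^{(j)}(X,y)$ and $K^{(j)}(X,y)$ be the terms of degree $j$ in the Taylor expansions with respect to $X$ at $X=0$. Their coefficients are bounded in $\Lambda^{s-j}$ as functions of $y$. The terms of degree zero vanish by \eqref{eq:axis}. For small $\varepsilon$ the linear maps $L_y=P^{(1)}(\cdot,y)$ lie in a fixed closed ball inside $\mathcal N$. For $1\le j\le k$ we define recursively
\begin{equation}\label{eq:recursion}
 E^{(j)}=K^{(j)}-\sum_{i=0}^{j-2}\delta_{P^{(j-i)}}S^{(i)},\qquad S^{(j-1)}=R_j(L_y)E^{(j)} .
\end{equation}
Then $S^{(j-1)}$ is homogeneous of degree $j-1$ in $X$, and its coefficients are bounded in $\Lambda^{s-j}$. If $dK(0)=0$, then $S^{(0)}$ vanishes at $y=0$.

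We claim that $\delta_{L_y}S^{(j-1)}=E^{(j)}$. Assume this for all smaller indices, and fix $y$. The function
\[
 K'=K-\delta_P\big(S^{(0)}+\dots+S^{(j-2)}\big)
\]
is $P$-isotropic, and its Taylor expansion in $X$ starts with $E^{(j)}$. As $\rho\to0$, we therefore have $\rho^{-1}P(\rho X,y)\to L_y(X)$ and $\rho^{-j}K'(\rho X,y)\to E^{(j)}(X,y)$, uniformly for $|X|\le1$. The claim follows from Lemma \ref{lem:operator}.

If $s=\infty$, we take the Borel sum $T=\sum_j\psi(X/\eta_j)S^{(j)}$. Here $\psi$ is a cutoff function equal to one near $0$, and the numbers $\eta_j>0$ decrease sufficiently fast. They depend only on bounds for the derivatives of the $S^{(j)}$, so one choice works for the whole family. This proves (i).

If $s<\infty$, we take $T=S^{(0)}+\dots+S^{(k-1)}$. Taylor's formula in $X$ gives $|K-\delta_PT|\le C|X|^s$. We obtain $T_a$ from $T$ by replacing each coefficient of $S^{(j)}$ by its Taylor polynomial of degree $k-1-j$ at $a$. The error in $S^{(j)}$ is at most $C|X|^j|y-a|^{s-1-j}$, which gives \eqref{eq:Ta}. Together with $|P|\le2|X|$, this implies \eqref{eq:Ka}.
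\end{proof}

\begin{lem}\label{lem:gluing}
Let $r\ge2$. If Proposition \ref{prop:division} holds whenever all multiplicities are less than $r$, then Proposition \ref{prop:model} holds for the size $r$.
\end{lem}
\begin{proof}
Consider the compact set
\[
 W=\{(X,y):\ \tfrac12\le|X|\le2,\ |y|\le1\}\subseteq\Omega_3 .
\]
By Example \ref{ex:taut}, the assumption applies to $P_0(X,y)=X$ at each point of $W$. We cover $W$ by finitely many of the resulting balls $U'$. Since the equation is linear and pointwise, local solutions can be glued by a partition of unity. Hence there is $\varepsilon_1>0$ with the following property.
\begin{itemize}
\item[$(*)$] Let a family of pairs $(P',K')$ be bounded in $\Lambda^s(\Omega_3)$, with $P'$ hyperbolic, $\|P'-P_0\|_{C^1(\Omega_3)}\le\varepsilon_1$ and $K'$ being $P'$-isotropic. Then there are functions $S'$, bounded in $\Lambda^{s-1}(\Omega_3)$, with $\delta_{P'}S'=K'$ on $W$.
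\end{itemize}

Next we cover $\Omega_1\smallsetminus\{X=0\}$ by dilated copies of $W$. Let $\nu=(\rho,a)$ run over the pairs where $\rho\in\{1,\frac12,\frac14,\dots\}$ and $a$ lies in a maximal $\frac\rho2$-separated subset of the closed unit ball of $\R^q$. Put
\[
 \theta_\nu(X,y)=(\rho X,\,a+\rho y),\qquad W_\nu=\theta_\nu(W).
\]
The sets $W_\nu$ have bounded overlap. We choose smooth functions $\chi_\nu$, supported in $W_\nu$, with $|\partial^\gamma\chi_\nu|\le C_\gamma\rho^{-|\gamma|}$ and $\sum_\nu\chi_\nu=1$ on $\Omega_1\smallsetminus\{X=0\}$.

The functions $P_\nu=\rho^{-1}P\circ\theta_\nu$ are defined and hyperbolic on $\Omega_3$. By \eqref{eq:axis} and since $\rho\le1$, they are bounded in $\Lambda^s$ and satisfy $\|P_\nu-P_0\|_{C^1}\le4\varepsilon$. We fix $\varepsilon\le\varepsilon_1/4$ so small that Lemma \ref{lem:approx} applies. All bounds below are uniform in $\nu$ and in the given family.

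\emph{Case 1: $s=\infty$.} Let $e_l(\rho)$ be the supremum of the $C^l(\Omega_3)$ norms of the functions $\rho^{-1}(K-\delta_PT)\circ\theta_\nu$, taken over all $a$ and over the family. By Lemma \ref{lem:approx}(i), each $e_l(\rho)$ tends to zero faster than every power of $\rho$. We can therefore choose integers $l(\rho)\ge0$ that tend to infinity so slowly that $e_{l(\rho)}(\rho)\le\rho^{l(\rho)}$ for all small $\rho$. Then the functions
\[
 K_\nu=\rho^{-l(\rho)-1}(K-\delta_PT)\circ\theta_\nu
\]
are bounded in $C^\infty(\Omega_3)$, and they are $P_\nu$-isotropic. Let $S_\nu$ be the solutions given by $(*)$, and put
\[
 S=T+\sum_\nu\chi_\nu\,\rho^{l(\rho)}\,S_\nu\circ\theta_\nu^{-1}.
\]
Then $\delta_PS=K$ on $\Omega_1$ away from $X=0$. Every derivative of the sum tends to zero faster than every power of $|X|$. So the sum extends smoothly by zero, and $S$ has the required properties.

\emph{Case 2: $s<\infty$.} The function $K-\delta_PT_a$ is bounded in $\Lambda^s$. By \eqref{eq:Ka}, its derivatives of order less than $s$ vanish at $(0,a)$. Hence the $P_\nu$-isotropic functions
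\[
 K_\nu=\rho^{-s}(K-\delta_PT_a)\circ\theta_\nu
\]
are bounded in $\Lambda^s(\Omega_3)$. Let $S_\nu$ be the solutions given by $(*)$. We put $S=T$ where $X=0$, and elsewhere
\[
 S=\sum_\nu\chi_\nu\,\big(T_a+\rho^{s-1}S_\nu\circ\theta_\nu^{-1}\big).
\]
Each bracket solves $\delta_PS=K$ on $W_\nu$. In view of \eqref{eq:axis}, the function $S$ is thus a solution on all of $\Omega_1$, and $S(0)=T(0)$.

It remains to check the assumption of Lemma \ref{lem:taylor} for $\sigma=s-1$. On $W_\nu$ the number $\rho$ is comparable to $|X|$, so \eqref{eq:Ta} gives $|S-T|\le C|X|^{s-1}$. Fix $z=(X,y)\in\Omega_1$. Using \eqref{eq:Ta} once more we get
\begin{equation}\label{eq:far}
 |S(w)-T_y(w)|\le C|w-(0,y)|^{s-1}\qquad\text{for all }w\in\Omega_1 .
\end{equation}
If $X=0$, we can take $p_z=T_y$. Otherwise let $h=|X|$, and let $\Delta$ be the ball of radius $h/2$ around $z$. Only boundedly many $W_\nu$ meet $\Delta$. For these, $\rho$ is comparable to $h$ and $|a-y|\le Ch$. On $\Delta\cap\Omega_1$ the difference $S-T_y$ agrees with
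\[
 F=\sum_\nu\chi_\nu\,\big(T_a-T_y+\rho^{s-1}S_\nu\circ\theta_\nu^{-1}\big).
\]
By \eqref{eq:Ta}, the polynomials $T_a-T_y$ are at most $Ch^{s-1}$ on $\Delta$, and they have bounded degree. It follows that $v\mapsto h^{1-s}F(z+hv)$ is bounded in $\Lambda^{s-1}$ on the ball $|v|<\frac12$. Let $p$ be the Taylor polynomial of $F$ at $z$ consisting of the terms of degree less than $s-1$. Then
\[
 |\partial^\gamma p(z)|\le Ch^{s-1-|\gamma|},\qquad |F(w)-p(w)|\le C|w-z|^{s-1}\quad\text{for }w\in\Delta .
\]
For $w\in\Omega_1\smallsetminus\Delta$ we have $h\le2|w-z|$. The first estimate and \eqref{eq:far} then show that both $p(w)$ and $S(w)-T_y(w)$ are at most $C|w-z|^{s-1}$. Thus $p_z=T_y+p$ has the required property on all of $\Omega_1$.
\end{proof}

\begin{proof}[Proof of Propositions \ref{prop:division} and \ref{prop:model}]
We have seen that Proposition \ref{prop:model} holds for $r=1$. Now apply Lemma \ref{lem:reduction} and Lemma \ref{lem:gluing} alternately.
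\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We make the reductions from the proof of Lemma \ref{lem:reduction} with $P_0=P$. It suffices to symmetrize each diagonal block. In local coordinates of class $\Lambda^s$, the traceless part of such a block has the form $B=X+\kappa(X,y)$ with $d\kappa(0)=0$. The function $K=\delta_BI=2\kappa$ is $B$-isotropic and of class $\Lambda^s$, and $dK(0)=0$. Proposition \ref{prop:model}, applied on a small $\Omega_{4\rho}$, gives $S\in\Lambda^{s-1}$ with $\delta_BS=\delta_BI$ and $S(0)=0$. Then $\delta_B(I-S)=0$, and $I-S$ is positive definite near $0$.
\end{proof}

\begin{rem}
The blocks are treated separately in this proof. So Theorem \ref{thm:main} remains true if some of the eigenvalues, instead of being nondegenerate, are semisimple and of constant multiplicity near $z_0$. Their blocks are real scalars.
\end{rem}

The following example shows that the regularity in Theorem \ref{thm:main} cannot be improved, even for symbols of differential systems.

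\begin{ex}\label{ex:sharp}
Let $1<s<\infty$, and let $g\in\Lambda^s(\R)$ be real with $g'(0)=0$ and $|g'|\le\frac12$. Put $\kappa=g(t+x_1)-g(t)$ and
\[
 A(t,x,\xi)=\xi_1\begin{pmatrix}x_1&\kappa\\-\kappa&-x_1\end{pmatrix}+\xi_2\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The eigenvalues $\pm\sqrt{(x_1^2-\kappa^2)\xi_1^2+\xi_2^2}$ are real. At $t=0$, $x=0$, $\xi=(1,0)$ we have $A=0$ and $d\kappa=0$, so the double eigenvalue is nondegenerate. For $\xi=(1,0)$ a symmetrizer $S$ satisfies $\kappa\tr S=2x_1S_{12}$. If $S$ is continuous, then letting $x_1\to0$ gives
\[
 g'(t)=\frac{2S_{12}}{\tr S}\big(t,0,(1,0)\big).
\]
Thus $S$ cannot be more regular than $g'$, which need not be better than $\Lambda^{s-1}$.
\end{ex}

\section{The Cauchy Problem}\label{sec:cauchy}
We now return to differential equations. We say that the hyperbolic system \eqref{eq:system} has \emph{nondegenerate characteristics} if its symbol, as a function of $(t,x,\xi)$, is nondegenerate at all points with $\xi\neq0$. For a quasilinear system
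\begin{equation}\label{eq:quasi}
 \partial_tu+\sum_{j=1}^nA_j(u)\,\partial_{x_j}u=0
\end{equation}
we use the same definition with the variables $(u,\xi)$. The passage from symmetrizers to solutions is provided by the following known results. Symmetrizers are taken to be homogeneous of degree zero in $\xi$.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(M\'etivier \cite{Met14})} Let $A_j\in W^{2,\infty}(\R^{1+n})$ and $B\in L^\infty$. Assume that the symbol has a bounded, uniformly positive symmetrizer that is Lipschitz on $\R^{1+n}\times\mathbb S^{n-1}$. Then the Cauchy problem for \eqref{eq:system} is well posed in $L^2$ and has finite speed of propagation.
\item \textup{(\cite[Chapter 7]{Met08})} If, in addition, the coefficients and the symmetrizer are smooth with bounded derivatives, then it is well posed in every Sobolev space $H^\sigma$ with $\sigma\ge0$.
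\item \textup{(\cite[Chapter 7]{Met08}, \cite[Chapter 10]{BS})} Let the $A_j(u)$ be smooth on an open set $\mathcal U\ni0$, with a smooth symmetrizer on $\mathcal U\times\mathbb S^{n-1}$. Let $u_0\in H^\sigma(\R^n)$, $\sigma>\frac n2+1$, take values in a compact subset of $\mathcal U$. Then, for some $t_0>0$, the system \eqref{eq:quasi} has a unique solution $u\in C([0,t_0];H^\sigma)$ with $u(0)=u_0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:linear}
Let \eqref{eq:system} be hyperbolic with nondegenerate characteristics near a point of $\R^{1+n}$.
\begin{enumerate}
\item If the $A_j$ are of class $C^{1,1}$, then the Cauchy problem is locally well posed in $L^2$ near this point for every bounded $B$.
\item If the $A_j$ are smooth, then it is locally well posed in $C^\infty$ for every smooth $B$. In other words, the system is strongly hyperbolic.
\end{enumerate}
\end{cor}
\begin{proof}
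We apply Theorem \ref{thm:main} with $s=2$ or $s=\infty$ at each point with $|\xi|=1$. Convex combinations of symmetrizers are symmetrizers. So a partition of unity gives a Lipschitz or smooth symmetrizer on $O\times\mathbb S^{n-1}$, for a neighborhood $O$ of the given point. Choose a smooth map $\R^{1+n}\to O$ that is the identity near this point and constant outside a compact set. Composing the coefficients and the symmetrizer with it, we get a system to which Theorem \ref{thm:known}(i) or (ii) applies. It agrees with the given system near the point. This gives local existence and the energy estimates, and finite speed of propagation gives local uniqueness.
\end{proof}

\begin{cor}\label{cor:quasi}
Let \eqref{eq:quasi} be hyperbolic with smooth coefficients and nondegenerate characteristics on an open set $\mathcal U\ni0$. Then the conclusion of Theorem \ref{thm:known}(iii) holds.
\end{cor}
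\begin{proof}
Theorem \ref{thm:main} and a partition of unity give a smooth symmetrizer on $\mathcal U\times\mathbb S^{n-1}$.
\end{proof}

\begin{rem}
All variables of the symbol may contribute to nondegeneracy. A real triple characteristic needs $\dim H_3^0=5$ directions in $(t,x,\xi/|\xi|)$. So the first case beyond H\"ormander's theorem already occurs in three space dimensions.
\end{rem}

By Example \ref{ex:sharp}, coefficients of class $C^{1,\alpha}$ with $\alpha<1$ do not in general give a Lipschitz symmetrizer. This does not exclude energy estimates obtained by other means.

\begin{frag}
Does Corollary \ref{cor:linear}(i) remain true for coefficients of class $C^{1,\alpha}$ with $\alpha<1$?
\end{frag}

\end{document}
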